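\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}\newcommand{\fX}{\mathfrak X}\newcommand{\fn}{\mathfrak n}
\newcommand{\sQ}{\mathsf Q}\newcommand{\sF}{\mathsf F}
\newcommand{\CT}{\operatorname{CT}}\newcommand{\res}{\operatorname{res}}
\newcommand{\tP}{\widetilde\Phi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
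\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quiver stacks and nonabelian 3d mirror symmetry]{Quantum $K$-theory of quiver stacks, Toda chains, and nonabelian 3d mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonabelian form of 3d $\cN=2$ mirror symmetry. To any quiver, with any dimension vector, we attach an explicit toric stack with a level structure and a split obstruction bundle. The mirror map exchanges K\"ahler and equivariant parameters and inverts $q$, and under it the $I$-functions of the two stacks are equal. If the quiver theory, taken at any level, has finitely many vacua, then the two $q$-difference modules and the two Bethe algebras are isomorphic. If the vacua are also nondegenerate, the twisted indices agree up to sign in every genus. The construction extends the Gale duality of toric stacks.
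\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

The quantum $K$-theory of a GIT quotient $V/\!/G$ is the mathematical counterpart of a three-dimensional gauge theory. It inherits the mirror symmetry of such theories, in which K\"ahler and equivariant parameters trade places. With $\cN=4$ supersymmetry the targets are holomorphic symplectic, and the subject is well developed; see for instance \cite{AO,Din,SZ}. General K\"ahler targets have only $\cN=2$ supersymmetry. Here the level structures of Ruan--Zhang \cite{RZ} enter, and far less is known. The basic theorem is due to Ruan, Wen and Zhou \cite{RWZ}. Following the proposals of \cite{DT,AHKT}, they proved that Gale dual toric stacks have the same modified $I$-function, once the two kinds of parameters are exchanged and $q$ is inverted.

Gale duality has no meaning for a nonabelian group. Physicists have recently found that the mirror may still be abelian. Benvenuti and his collaborators derived abelian mirrors for unitary and symplectic SQCD, which includes the Grassmannians, and for certain linear and circular quivers \cite{B1,B2,B3}. Their dualities descend from known $\cN=4$ mirror pairs by mass deformations. They ask whether every $\cN=2$ quiver theory is dual to a planar abelian one \cite[\S1]{B1}. We set planarity aside and study the following question.

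{\bf Question:} \emph{Does every Model A below have a mirror of the form of Model B?
\begin{itemize}
\item {\bf Model A:} the stack $\fX$ of representations of a framed quiver, with gauge group $G=\prod_vGL(n_v)$. Loops, cycles, multiple arrows, obstruction bundles and level structures are allowed. The K\"ahler parameters are $z$ and the equivariant parameters are $a$.
\item {\bf Model B:} a toric stack $\fX^!$ with a level structure and a split obstruction bundle, for which $z$ are equivariant parameters and $a$ are K\"ahler parameters.
\end{itemize}}

Model A includes flag varieties of type A, quiver flag varieties, Nakajima quiver varieties, and the Hilbert schemes of points of $\bC^2$ and $\bC^3$. We show that the answer is yes.

Some care is needed in saying what should be proved. An identity of $I$-functions alone is too weak. One gets such an identity by passing to the maximal torus of $G$, but this multiplies the number of vacua by the order of the Weyl group. In Section \ref{special} we even meet a toric model with the correct $I$-function and no vacua at all. We therefore compare three things, all defined in Section \ref{sec-2}: the $I$-function of the stack; the $q$-difference module $\cQ$, whose classical limit is the algebra $\cB$ of functions on the Bethe vacua; and the handle element $H\in\cB$, which determines the twisted index on a curve of any genus.

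The construction rests on the following identity for $E(x)=1/(x;q)_\infty$. A \emph{chain} is a list of operators $X_i$ placed at points $\tau_i\in\mathbb R$, which $q$-commute at distance less than $1$ and commute otherwise.

\begin{Lemma}[Lemma \ref{cauchy}]
A chain $X$ defines a representation $\pi_X$ of the ring of symmetric functions. For two mutually commuting chains $X$ and $Y$,
$$(\pi_X\otimes\pi_Y)\Big(\prod_{i,j}E(wx_iy_j)\Big)=\prod_{i,j}^{\rightarrow}E(wX_iY_j),$$
where the factors on the right are ordered by the sum of the positions of $X_i$ and $Y_j$.
\end{Lemma}

We put two $q$-Toda chains at each vertex, one for outgoing and one for incoming arrows. The lemma turns every arrow into a finite product of quantum dilogarithms of monomials. We add some auxiliary dilogarithms, which cancel from the $I$-function but move the vacua into general position.

\begin{Definition}[Definition \ref{mirror}]
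The \emph{mirror} $\fX^!$ is the toric stack with one coordinate for each of these dilogarithms. Its gauge group and its level structure are read off from the exponents of the monomials.
\end{Definition}

\begin{Theorem}[Theorem \ref{main}]
Let $\fX$ be any quiver model, and identify the parameters of $\fX$ and $\fX^!$ by the mirror map.
\begin{enumerate}[1)]
\item The $I$-functions of $\fX$ and $\fX^!$ are equal.
\item Restrict the equivariant parameters to any subtorus over which $\cB(\fX)$ is generically finite. Then there is an isomorphism $\cQ(\fX)\cong\cQ(\fX^!)$ that preserves the class of $1$ and exchanges the shift operators in K\"ahler and equivariant parameters. Its classical limit is an isomorphism of algebras $\cB(\fX)\cong\cB(\fX^!)$.
\item This isomorphism takes $H$ to $\pm H^!$. If $\cB(\fX)$ is reduced, the twisted indices of genus $g$ therefore agree up to the sign $(\pm1)^{g-1}$, for all $g$ and all fluxes.
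\end{enumerate}
\end{Theorem}

Level structures on $\fX$ are obtained by restricting to a subtorus (Remark \ref{levels}), so parts 2) and 3) hold at every level. Part 1) is an identity of formal power series before this restriction. The bijection between fixed points in \cite{RWZ} is replaced here by a bijection between Bethe vacua.

\begin{Remark}
Several ingredients come from earlier work. Schrader and Shapiro wrote the Baxter operator of the $q$-Toda chain as a product of quantum dilogarithms \cite{SS1}. They also constructed a bifundamental Baxter operator, and used it with the Whittaker transform to study Coulomb branches and Teichm\"uller theory \cite{SS2,SS3}. For two Toda chains, Lemma \ref{cauchy} is a version of their result; we give a short independent proof by counting pairs of flags. The idea of reading a sequence of mutations as an abelian 3d theory is in \cite{TY}, and abelian descriptions of $SU(2)$ interfaces are in \cite{DGV}. For flag varieties, part 1) is essentially the Gelfand--Tsetlin formula of \cite{GLO}. What is new here is the construction of a mirror for every quiver, together with parts 2) and 3).
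\end{Remark}

Section \ref{sec-2} sets up the two kinds of models and their invariants. Section \ref{sec-3} proves the Cauchy identity and collects what we need about the Toda chain. Section \ref{sec-4} constructs the mirror, works out two special cases, and proves the main theorem.

\section{Quiver stacks and toric stacks}\label{sec-2}

We write $(x)_k=(x;q)_k$ for $k\in\bZ\cup\{\infty\}$, and $e_r$, $p_r$ for the elementary symmetric functions and the power sums. Recall that $E(qx)=(1-x)E(x)$ and
\begin{equation}\label{euler}
E(x)=\sum_{m\ge0}\frac{x^m}{(q)_m},\qquad E(x)^{-1}=\sum_{m\ge0}\frac{(-1)^mq^{\binom m2}x^m}{(q)_m}.
\end{equation}

\subsection{Quiver models and their $I$-functions}

A \emph{quiver model} consists of a finite quiver with vertices $\sQ_0\sqcup\{\infty\}$ and arrows $\sQ_1$, and dimensions $n_v\ge1$ with $n_\infty=1$. The gauge group is $G=\prod_{v\in\sQ_0}GL(n_v)$. Each arrow $c$ carries a parity $\epsilon_c=\pm1$, a twist $r_c\in\bZ$ and a character $\delta_c$ of $G$. Let $x_{v,i}$ be the coordinates on the maximal torus, and put $x_{\infty,1}=1$. The \emph{weights} of an arrow $c:v\to v'$ are
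$$\chi=a_c\,\delta_c(x)\,x_{v,i}/x_{v',j},\qquad 1\le i\le n_v,\quad 1\le j\le n_{v'},$$
where $a_c$ is the equivariant parameter of $c$. The even arrows give the coordinates on a representation $V$, and $\fX=[V/G]$. The odd arrows form an obstruction bundle, that is, a system of equations. In a quasimap, the arrow $c$ is twisted by the $r_c$-th power of the canonical bundle of the curve. We denote the whole model by $\fX$. Put
$$\Phi=\prod_c\prod_{\chi\in c}E(q^{r_c}\chi)^{\epsilon_c},\qquad \Delta(x_1,\dots,x_n)=\frac{(q)_\infty^{n-1}}{n!}\prod_{i\ne j}(x_i/x_j)_\infty .$$

\begin{Definition}
For $\lambda\in\bZ^{\sQ_0}$, the \emph{$I$-function of the stack} $\fX$ at $z_v=q^{\lambda_v}$ is the constant term
$$I(\fX;\lambda)=\CT_x\Psi,\qquad \Psi=\Phi\cdot\prod_{v\in\sQ_0}\Delta(x_v)\,e_{n_v}(x_v)^{-\lambda_v}.$$
It is a formal power series in the $a_c$.
\end{Definition}

Up to a power of $(q)_\infty$, this is the Neumann half-index of \cite{DGP}. It involves no stability condition. The next example, which the proofs do not use, shows how it is related to the $I$-functions of fixed points.

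\begin{Example}
Take one vertex of dimension $n$ and $\ell>n$ even arrows to $\infty$, with $r_c=0$ and $\delta_c=1$. The GIT quotient is the Grassmannian $Gr(n,\ell)$. For $|q|,|a_j|<1$, the constant term is the sum of the residues at $x_i=q^{-d_i}/a_i$. So $(q)_\infty I(\fX;\lambda)$ equals
$$\sum_{\substack{\mathbf p\subset\{1,\dots,\ell\}\\|\mathbf p|=n}}\ \prod_{i\in\mathbf p}a_i^\lambda\prod_{i\in\mathbf p,\,j\notin\mathbf p}E(a_j/a_i)\sum_{d\in\bZ_{\ge0}^{\mathbf p}}z^{|d|}\,\frac{\prod_{i,j\in\mathbf p}(q^{-1}a_j/a_i;q^{-1})_{d_i-d_j}}{\prod_{i\in\mathbf p}\prod_{j=1}^\ell(q^{-1}a_j/a_i;q^{-1})_{d_i}} .$$
Each term is the $I$-function of a fixed point (compare \cite{Tai}), multiplied by an exponential prefactor and a $q$-Gamma class. For $n=1$ this is the modified $I$-function of \cite{RWZ}, up to the normalization of the prefactor.
\end{Example}

\subsection{Difference modules, Bethe algebras and twisted indices}

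Fix a subtorus $\sF\subset(\bC^*)^{\sQ_1}$ in which $a$ varies, and let $\Bbbk_0$ be the field of rational functions of $(a,z)\in\sF\times(\bC^*)^{\sQ_0}$. Let $\cO$ be the $\Bbbk_0$-algebra of Laurent polynomials in $x$ that are symmetric in each $x_v$, with the elements $R_c=\prod_{\chi\in c}(1-\chi)$ inverted. We put $q=e^\hbar$ and write $T_{v,i}$ for the shift $x_{v,i}\mapsto qx_{v,i}$.

For $g_1\in\cO[x_{v,1}][[\hbar]]$, let $g_i$ be its image under $x_{v,1}\leftrightarrow x_{v,i}$, and set
\begin{equation}\label{nabla}
\nabla_vg=\sum_{i=1}^{n_v}\left(\frac{\Phi^{-1}T_{v,i}(g_i\Phi)}{\prod_{j\ne i}(1-x_{v,i}/x_{v,j})}-\frac{z_v\,g_i}{\prod_{j\ne i}(1-x_{v,j}/x_{v,i})}\right).
\end{equation}
The poles on the diagonals cancel, so $\nabla_vg\in\cO[[\hbar]]$. These are the insertions that give total differences:
$$\Psi\cdot\nabla_vg=z_v\sum_i(T_{v,i}-1)\frac{g_i\Psi}{\prod_{j\ne i}(1-x_{v,j}/x_{v,i})}.$$

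\begin{Definition}
The \emph{$q$-difference module} $\cQ(\fX)$ is the quotient of $\cO[[\hbar]]$ by the $\hbar$-adic closure of $\sum_v\operatorname{im}\nabla_v$. A cocharacter $\fn$ of $\sF\times(\bC^*)^{\sQ_0}$ acts on it by the \emph{shift operator} $f\mapsto\Psi^{-1}T_\fn(f\Psi)$, where $T_\fn$ multiplies $(a,z)$ by $q^\fn$. The \emph{Bethe algebra} is $\cB(\fX)=\cQ(\fX)/\hbar$.
\end{Definition}

The $q$-difference equations of the model are the operators that kill the class of $1$. For a list of variables $x$ put $\theta_i=\prod_{j\ne i}(-x_j/x_i)$, and define
\begin{equation}\label{bethe}
b_{v,i}=z_v^{-1}\theta_{v,i}\,\frac{T_{v,i}\Phi}{\Phi}\Big|_{q=1},\qquad b_{v,i}-1=\sum_{k=0}^{n_v-1}b_v^{(k)}x_{v,i}^{-k},\quad b_v^{(k)}\in\cO .
\end{equation}
Modulo $\hbar$ we have $\nabla_vg=z_v\sum_ig_i(b_{v,i}-1)/\prod_{j\ne i}(1-x_{v,j}/x_{v,i})$. The residue pairing on $\cO[x_{v,1}]$ is perfect, so $\cB(\fX)=\cO/(b_v^{(k)})$. Where the roots are distinct, these are the usual Bethe equations $b_{v,i}=1$. For flag varieties and their cotangent bundles they describe the quantum $K$-ring \cite{HK,KPSZ}.

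The \emph{handle element} of $\cB(\fX)$ is
\begin{equation}\label{handle}
H=\prod_cR_c^{\epsilon_c(1-2r_c)}\cdot\prod_ve_{n_v}(x_v)\cdot\det\left(\frac{\partial b_v^{(k)}}{\partial e_r(x_{v'})}\right).
\end{equation}
Where the roots are distinct, two Vandermonde determinants convert this into the familiar form
$$H=\pm\prod_cR_c^{\epsilon_c(1-2r_c)}\prod_v\prod_{i\ne j}(1-x_{v,i}/x_{v,j})^{-1}\det\left(\frac{\partial\log b_{v,i}}{\partial\log x_{v',j}}\right).$$
Modulo $\hbar$, the shift operator of $\fn$ is multiplication by an element $\Pi^\fn$. If $\cB(\fX)$ is finite-dimensional and reduced, the \emph{twisted index} of genus $g$ and flux $\fn$ is
$$Z_g(\fX;\fn)=\operatorname{Tr}_{\cB(\fX)}\big(H^{g-1}\Pi^\fn\big).$$
This is the Bethe sum of \cite{BZ,CK}, which we take as the definition.

\begin{Remark}\label{levels}
Let $\vartheta(\chi)=(\chi)_\infty(q/\chi)_\infty$, so that $\vartheta(q^{-D}\chi)=(-\chi)^Dq^{-D(D+1)/2}\vartheta(\chi)$. Up to signs of the K\"ahler parameters, the level structure of \cite{RZ} with representation $R$ and level $l$ multiplies $\Psi$ by $\prod_{\chi\in R}\vartheta(\chi)^{-l}$. Its effect depends only on the sum of the weights of $lR$ and the sum of their squares. Both sums can be matched by a virtual combination of the defining representations $\bC^{n_v}$ and characters of $G$. The theta factor of each of these is the contribution of two opposite arrows $c,c'$ of equal parity, with $\delta_c\delta_{c'}=1$, $r_c+r_{c'}=1$ and $a_ca_{c'}=1$ on $\sF$. The remaining free parameter $a_c$ is absorbed by rescaling the K\"ahler parameters. So our models include all level structures.
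\end{Remark}

\subsection{Toric models}

A \emph{toric model} consists of saturated sublattices $L\subset\Lambda\subset\bZ^N$, a finite list of linear forms $\gamma:\bZ^N\to\bZ$, a symmetric integer matrix $(\kappa_{st})$ and a vector $(r_t)\in\bZ^N$. The stack is $\fX^!=[\bC^N/(L\otimes\bC^*)]$. The forms $\gamma$ define a split obstruction bundle, and $(\kappa,r)$ is the level structure. The equivariant parameters $a^!$ lie in $(\Lambda/L)\otimes\bC^*$. The redundant K\"ahler parameters $z_1^!,\dots,z_N^!$ vary in a given subtorus of $(\bC^*)^N$. We write all formulas in terms of $q=(q^!)^{-1}$. Put
\begin{equation}\label{summand}
\Psi_0(m)=q^{\sum_{s<t}\kappa_{st}m_sm_t}\prod_{t=1}^N\Big((-1)^{m_t}q^{\binom{m_t}2}\Big)^{\kappa_{tt}}\frac{(q^{r_t}z_t^!)^{m_t}}{(q)_{m_t}},\qquad \Psi^!(m)=\Psi_0(m)\prod_\gamma(q)_{\gamma(m)} .
\end{equation}

\begin{Definition}
For $\lambda\in\Lambda/L$, the \emph{$I$-function} of $\fX^!$ at $a^!=q^\lambda$ is $I(\fX^!;\lambda)=\sum_m\Psi^!(m)$. The sum runs over the $m$ in the coset $\lambda$ with all $m_t\ge0$ and all $\gamma(m)\ge0$.
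\end{Definition}

When $\kappa=0$, $r=0$ and there are no forms $\gamma$, this is the modified $I$-function with effective level of \cite{RWZ}, taken at any fixed point and evaluated at $a^!=q^\lambda$, up to a power of $(q)_\infty$.

The other invariants are defined as before. Put $y=q^m\in\Lambda\otimes\bC^*$. Let $\cO^!$ be the ring of functions on this torus over the field of rational functions of $(a^!,z^!)$, with all $1-y_t$ and $1-y^\gamma$ inverted. For $d\in\Lambda$, the ratio $Y_d=\Psi^!(m+d)/\Psi^!(m)$ is a rational function of $y$, and we set $(T_df)(y)=Y_d\,f(q^dy)$. Then $\cQ(\fX^!)$ is the quotient of $\cO^![[\hbar]]$ by the closure of $\sum_{d\in L}\operatorname{im}(T_d-1)$. The shift operators are the $T_d$ for $d\in\Lambda/L$, and $f\mapsto y^\fn f(q^\fn z^!)$ for cocharacters $\fn$ of the K\"ahler torus.

The Bethe algebra $\cB(\fX^!)=\cQ(\fX^!)/\hbar$ is cut out by the equations $Y_d|_{q=1}=1$ for $d\in L$. Its handle element is
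\begin{equation}\label{handle!}
H^!=\prod_t(1-y_t)\,y_t^{\kappa_{tt}-2r_t}\cdot\prod_\gamma(1-y^\gamma)^{-1}\cdot\det(\partial_{d'}\log Y_d),
\end{equation}
where $d,d'$ run over a basis of $L$ and $\partial_d=\sum_td_ty_t\partial_{y_t}$. Up to sign, this is what (\ref{handle}) gives for a torus when the level is written in theta functions. The twisted index is defined by the same trace.

\section{The Cauchy identity and the Toda chain}\label{sec-3}

\subsection{Chains}

We work over $\bQ(q)$.

\begin{Definition}
A \emph{chain} is a list $X=(X_1,\dots,X_l)$ of elements of an algebra, together with real positions $\tau_1<\dots<\tau_l$, no two of which differ by exactly $1$. We write $i\sim i'$ if $0<|\tau_i-\tau_{i'}|<1$. For $i<i'$ we require $X_{i'}X_i=qX_iX_{i'}$ if $i\sim i'$, and $X_{i'}X_i=X_iX_{i'}$ otherwise. We put $\bE_X(w)=E(wX_1)\cdots E(wX_l)$.
\end{Definition}

\begin{Lemma}\label{cauchy}
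Let $X$ be a chain.
\begin{enumerate}[1)]
\item The coefficients of $\bE_X(w)$ commute. Hence there is a homomorphism $\pi_X$ on the ring of symmetric functions with $\pi_X(\prod_iE(wx_i))=\bE_X(w)$.
\item $\pi_X(e_r)=\sum_J\prod_{i\in J}X_i$, where $J$ runs over the sets of $r$ pairwise nonadjacent indices.
\item Let $Y$ be a chain with positions $\tau'_j$ that commutes with $X$. Then
$$(\pi_X\otimes\pi_Y)\Big(\prod_{i,j}E(wx_iy_j)\Big)=\prod_{i,j}^{\rightarrow}E(wX_iY_j)=:\bE_{X,Y}(w),$$
where $\tau_i+\tau'_j$ increases from left to right. Factors with equal $\tau_i+\tau'_j$ commute.
\end{enumerate}
\end{Lemma}

Parts 1) and 2) are forms of known facts about unit interval orders \cite{CM,Hw}. Class functions like those in the proof appear in \cite{Gag}.

\begin{proof}
Expand $\bE_{X,Y}(w)$ by (\ref{euler}) and sort the $X_i$ and the $Y_j$. Two cells $(i,j)$, $(i',j')$ produce a power of $q$ only if $i<i'$ and $j>j'$. In that case the pair that is out of order is the one whose positions are closer. So the coefficient of $w^dX_1^{\omega_1}X_2^{\omega_2}\cdots Y_1^{\omega'_1}Y_2^{\omega'_2}\cdots$ is
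\begin{equation}\label{C}
C(\omega,\omega')=\sum_m\frac{q^{\operatorname{inv}(m)}}{\prod(q)_{m_{ij}}},\qquad \operatorname{inv}(m)=\sum_{\substack{i<i',\ j>j'\\ i\sim i'\text{ or }j\sim j'}}m_{ij}m_{i'j'},
\end{equation}
where $m$ runs over the nonnegative integer matrices with row sums $\omega$ and column sums $\omega'$. Fix $d$, and regard $C$ as a matrix whose rows and columns are indexed by all configurations of positions with multiplicities of total $d$. We claim that its rank is at most the number $p(d)$ of partitions of $d$.

It suffices to prove this when $q^{-1}$ is the order of a finite field $\mathbb F$. Consider increasing flags $F$ in $\mathbb F^d$ with $\dim F_i/F_{i-1}=\omega_i$, and decreasing flags $F'$ with $\dim F'_j/F'_{j+1}=\omega'_j$. For a nilpotent matrix $Z$, let $f_\omega(Z)$ and $f'_{\omega'}(Z)$ count the flags satisfying, respectively,
$$ZF_i\subset\sum_{\tau_{i'}<\tau_i-1}F_{i'}\quad\text{for all }i,\qquad\qquad ZF'_j\subset\sum_{\tau'_{j'}>\tau'_j+1}F'_{j'}\quad\text{for all }j.$$
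The $GL_d(\mathbb F)$-orbits of pairs $(F,F')$ are indexed by the matrices $m$, and a pair is split by a decomposition $\mathbb F^d=\bigoplus V_{ij}$ with $\dim V_{ij}=m_{ij}$. The endomorphisms preserving both flags have components $V_{i'j'}\to V_{ij}$ with $i\le i'$ and $j\ge j'$. Those satisfying both displayed conditions have components with $i<i'$, $j>j'$, $i\not\sim i'$ and $j\not\sim j'$, and they are nilpotent. Since $|GL_k(\mathbb F)|=q^{-k^2}(q)_k$, counting triples $(Z,F,F')$ orbit by orbit gives
$$\frac1{|GL_d(\mathbb F)|}\sum_Zf_\omega(Z)f'_{\omega'}(Z)=q^{\frac12\sum\omega_i^2+\frac12\sum\omega_j'^2}\,C(\omega,\omega').$$
There are $p(d)$ nilpotent conjugacy classes, so the claim follows.

Regard a partition of $d$ as a configuration without adjacencies. For partitions $\mu,\nu$, the entry $C(\mu,\nu)$ is the coefficient of $x^\mu y^\nu$ in
$$\prod_{i,j}E(x_iy_j)=\exp\sum_{k\ge1}\frac{p_k(x)p_k(y)}{k(1-q^k)}.$$
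This $p(d)\times p(d)$ submatrix is therefore invertible; call its inverse $C^{-1}$. By the claim,
\begin{equation}\label{rank}
C(\omega,\omega')=\sum_{\mu,\nu}C(\omega,\nu)\,C^{-1}(\nu,\mu)\,C(\mu,\omega').
\end{equation}
Write $\bE_X(w)=\sum g_k^Xw^k$ and $\prod_iE(wx_i)=\sum g_k(x)w^k$. Formula (\ref{C}) depends only on the adjacency relations. Placing the $Y_j$ far apart, we see that $\sum_\omega C(\omega,\nu)X^\omega=g^X_{\nu_1}g^X_{\nu_2}\cdots=:g_\nu^X$ for every composition $\nu$. By (\ref{rank}) this does not depend on the order of the parts of $\nu$, because $C(\mu,\nu)$ does not. The $g_k$ freely generate the symmetric functions, so 1) follows.

By (\ref{rank}) again, the coefficient of $w^d$ in $\bE_{X,Y}(w)$ is $\sum g_\nu^X\,C^{-1}(\nu,\mu)\,g_\mu^Y$. The same formula holds for commuting variables $x$ and $y$. This proves 3).

For 2), let $\bE_k(w)=E(wX_1)\cdots E(wX_k)$. Let $P_k=\sum_J\prod_{i\in J}(-wX_i)$, summed over the sets $J\subset\{1,\dots,k\}$ of pairwise nonadjacent indices. We must show that $\bE_k(qw)=P_k\bE_k(w)$. Let $k'<k$ be the largest index not adjacent to $k$, or $0$ if there is none. Then $P_k=P_{k-1}-wP_{k'}X_k$. By induction,
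$$\bE_{k-1}(qw)X_k=P_{k'}\bE_{k'}(w)\prod_{k'<i<k}E(qwX_i)\cdot X_k=P_{k'}X_k\bE_{k-1}(w).$$
Hence $\bE_k(qw)=\bE_{k-1}(qw)(1-wX_k)E(wX_k)=P_k\bE_k(w)$.
\end{proof}

\subsection{The quantum Toda chain}

Let $\cA_n$ be generated by $A_i^{\pm1},B_i^{\pm1}$ for $1\le i\le n$, with $B_iA_i=qA_iB_i$ and all other pairs commuting. It acts on Laurent polynomials in $A$, with $B_i\cdot A^\mu=q^{\mu_i}A^\mu$. The \emph{Toda chain} is
$$X_{2i-1}=A_i\quad(1\le i\le n),\qquad X_{2i}=-A_{i+1}B_i/B_{i+1}\quad(1\le i<n).$$
Its adjacencies are $k\sim k+1$ and $2i\sim2i+2$. They are realized by $\tau_{2i-1}=i(1+\varepsilon)$ and $\tau_{2i}=i(1-\varepsilon)+\frac12$ for small $\varepsilon>0$. Write $\pi=\pi_X$. By Lemma \ref{cauchy},
\begin{equation}\label{toda}
\pi(e_r)=\sum_{J\subset\{1,\dots,n\},\,|J|=r}A^J\prod_{i\in J,\ i-1\notin J}(1-B_{i-1}/B_i).
\end{equation}
Here and below, factors involving $B_0$ or $B_{n+1}$ are omitted. Thus $\pi$ is defined on symmetric Laurent polynomials in $n$ variables, and $\pi(e_n)=A_1\cdots A_n$ commutes with every $X_k$.

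The automorphism $A_i\mapsto A_{n+1-i}^{-1}$, $B_i\mapsto B_{n+1-i}^{-1}$ takes $X$ to a chain $X^*$, and
\begin{equation}\label{toda*}
\pi_{X^*}(e_r)=\sum_{|J|=r}A^{-J}\prod_{i\in J,\ i+1\notin J}(1-B_i/B_{i+1})=\pi(e_{n-r}/e_n)=\pi(e_r(x^{-1})).
\end{equation}

For dominant $\mu\in\bZ^n$, let $W_\mu(x)$ be the Macdonald polynomial at $t=0$, with $W_{\mu+(1,\dots,1)}=e_nW_\mu$. We identify symmetric Laurent polynomials with the span of the dominant monomials $A^\mu$, by $W_\mu\leftrightarrow A^\mu$. We use three facts, which are the case $t=0$ of \cite[Chapter VI, \S\S4, 6, 9]{Mac}.
\begin{itemize}
\item[(W1)] (Pieri rule.) The operator (\ref{toda}) preserves this span and acts on it as multiplication by $e_r$.
\item[(W2)] (Macdonald operator.) $B_n$ acts as $D=\sum_i\prod_{j\ne i}(1-x_i/x_j)^{-1}\,T_i$.
\item[(W3)] (Orthogonality.) $\CT\big(\Delta(x)W_\mu(x)W_\nu(x^{-1})\big)=\delta_{\mu\nu}\prod_{i<n}(q)_{\mu_i-\mu_{i+1}}$.
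\end{itemize}
The one-row polynomials have the generating function $\prod_iE(ux_i)=\sum_ku^kW_{(k,0,\dots,0)}/(q)_k$, which corresponds to $E(uA_1)\cdot1$.

\subsection{The classical Toda chain}

At $q=1$ the algebra $\cA_n$ becomes the ring of functions on a torus $\bT_n$, with $\{B_i,A_j\}=\delta_{ij}B_iA_j$. Define polynomials in $w$ by $(P_0,S_0)=(1,0)$ and
\begin{equation}\label{lax}
P_k=(1-wA_k)P_{k-1}+wA_kB_k^{-1}S_{k-1},\qquad S_k=B_kP_{k-1}.
\end{equation}
Write $(P,S)=(P_n,S_n)$. By (\ref{toda}), $P=\sum(-w)^r\pi(e_r)$. Let $\cZ_n$ be the variety of coprime pairs $(P,S)$ with $P(0)=1$ and $\deg S<\deg P=n$. On it we write
$$P(w)=\prod_i(1-wx_i),\qquad \eta_i=S(1/x_i).$$
A formula for $\eta_i$ that is symmetric in the roots other than $x_i$ is a congruence modulo $P$, so it keeps its meaning when roots collide. These are the usual action-angle variables; compare \cite{GSV}.

\begin{Lemma}\label{classical}
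\begin{enumerate}[1)]
\item The map $(P,S):\bT_n\to\cZ_n$ is an open embedding.
\item We have $\{x_i,x_j\}=0$, $\{\log\eta_i,\log x_j\}=\delta_{ij}$ and $\{B_n,\log x_i\}=\eta_i/\prod_{j\ne i}(1-x_j/x_i)$. In particular the volume forms $d\log A\wedge d\log B$ and $d\log x\wedge d\log\eta$ agree up to sign.
\item If $B=(1-uA_1,1,\dots,1)$, then, with $A_{n+1}=0$,
$$e_r(x)=A_1\cdots A_r(1+uA_{r+1}),\qquad P(u)=1-uA_1,\qquad \eta_i=(1-ux_i)\theta_i .$$
\item Let $\overline\bT_n=(\bC^*)^n\times\bC^{n-1}$, with coordinates $A_i$ and $\sigma_i=B_i/B_{i+1}$. The point $A=x$, $\sigma=0$ lies in the closure of the set of points with $P=\prod(1-wx_i)$ and all $\sigma_i\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Each step of (\ref{lax}) has determinant $-wA_k$, and $P(0)=1$, so $P$ and $S$ are coprime. From $(P_k,S_k)$ we recover $B_k=S_k(0)$, then $P_{k-1}$, then $A_k$ from the leading coefficients, and then $S_{k-1}$. So the map is an injective morphism between smooth varieties of the same dimension.

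2) The coefficients of each $P_k$ commute by Lemma \ref{cauchy}. We claim that
$$\{P(w),S(w')\}=\frac{w}{w'-w}\big(P(w)S(w')-P(w')S(w)\big).$$
If this holds for $(P,S)=(P_{k-1},S_{k-1})$, then for $(P_k,S_k)$ both sides equal
$$wA_k\Big(B_kP(w)P(w')+\frac{wP(w')S(w)-w'P(w)S(w')}{w'-w}\Big).$$
This proves the claim. Setting $w'=1/x_i$ gives $\{\log P(w),\log\eta_i\}=wx_i/(1-wx_i)$, which is the second bracket. The third follows from $\{B_n,P(w)\}=B_nP(w)-S(w)$ at $w=1/x_i$.

3) The case $n=1$ is clear. For $k\ge2$, the recursion gives $P_k-P_{k-1}=(-w)^k(1-u/w)A_1\cdots A_k$. The first two formulas follow by summation. The third follows from $S\equiv P_{n-1}-P_n$ modulo $P$.

4) The polynomial $P$ is defined on $\overline\bT_n$, and every component of a fibre has dimension at least $n-1$. By 1), the part of a fibre where no $\sigma_i$ vanishes has dimension at most $n-1$. If exactly $k$ of the $\sigma_i$ vanish, then $P$ is the product of the polynomials of $k+1$ shorter chains. There are finitely many such factorizations, so this part of the fibre has dimension at most $n-1-k$. Hence the part where no $\sigma_i$ vanishes is dense in the fibre.
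\end{proof}

Now take two copies of $\bT_n$, marked by $\pm$. For $z\in\bC^*$, let $\cC\subset\bT_n\times\bT_n$ be defined by $B_i^\pm\ne B^\pm_{i+1}$ and
\begin{equation}\label{glue}
B_i^+=zB_i^-,\qquad A_i^+A_i^-=\nu_i:=\frac{1-B_i^+/B_{i+1}^+}{1-B_{i-1}^+/B_i^+}.
\end{equation}

\begin{Lemma}\label{gluing}
$\cC$ is an open subset of the graph $\widetilde\cC\subset\cZ_n\times\cZ_n$ given by
$$x_i^+=1/x_i^-,\qquad \eta_i^+=z\,\theta_i(x^+)\,\eta_i^- .$$
It consists of the points of $\widetilde\cC$ whose negative component lies in $\bT_n$ and satisfies $B_i^-\ne B_{i+1}^-$.
\end{Lemma}

\begin{proof}
$\cC$ is the graph of a map defined on the open set just described. The map is anti-Poisson, because $\sum d\log B_i^+\wedge d\log\nu_i=0$. On $\cC$, the term $J$ of (\ref{toda}) for the positive copy equals the term $J$ of (\ref{toda*}) for the negative copy, since the product of the $\nu_i$ telescopes along each run of $J$. So $x^+=1/x^-$. Therefore $\{B_n^+,\log x_i^+\}=z\{B_n^-,\log x_i^-\}$, and Lemma \ref{classical} 2) turns this into the relation between $\eta^+$ and $\eta^-$.
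\end{proof}

\section{3d $\cN=2$ mirror symmetry}\label{sec-4}

Let $\fX$ be a quiver model. Split each $v\in\sQ_0$ into two \emph{half-vertices} $v^+$ and $v^-$ of dimension $n_v$, and let $h\mapsto\bar h$ exchange them. Let $\cA=\bigotimes_h\cA_{n_h}$, with Toda chains $X^h$ and dual chains $X^{h*}$. For $h=\infty^\pm$, let $X^h$ be the chain whose only element is $1$. We view $\delta_c$ as an element of $\cA$ through $e_{n_v}(x_v)\mapsto\prod_iA_{v^+,i}$. For each half-vertex $h$ of $\sQ_0$ we introduce \emph{auxiliary parameters} $u_{h,1},\dots,u_{h,n_h}$.

Consider the following \emph{blocks}:
\begin{enumerate}[(a)]
\item $E(u_{h,1}A_{h,1})$, for each $h$;
\item $\bE_{X^h}(u_{h,j})$, for each $h$ and $2\le j\le n_h$;
\item $\bE_{X^{v^+},\,X^{v'^-}}(q^{r_c}a_c\delta_c)^{\epsilon_c}$, for each arrow $c:v\to v'$;
\item $\bE_{X^{h*}}(u_{\bar h,j})^{-1}$, for each $h$ and $1\le j\le n_h$.
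\end{enumerate}
Fix any order within each type, and multiply the blocks so that (a) acts first and (d) acts last. The product has the form
\begin{equation}\label{word}
\bE=E(M_N)^{\epsilon_N}\cdots E(M_1)^{\epsilon_1},\qquad M_t=(-1)^{\alpha_t\cdot\beta_t}\,q^{r_t}z_t^!\,A^{\alpha_t}B^{\beta_t},
\end{equation}
where each $z_t^!$ is one of the $a_c$ or $u_{h,j}$, and
$$N=\sum_{c:v\to v'}(2n_v-1)(2n_{v'}-1)+2\sum_{v\in\sQ_0}\big(1+(2n_v-1)^2\big).$$
Inspecting the elements of the chains, we find that
\begin{equation}\label{rho}
\alpha_t\cdot\beta_t=-\rho\cdot\beta_t,\qquad\text{where }\rho_{h,i}=n_h-i .
\end{equation}
Put $\mu(m)=\sum_tm_t\alpha_t$. The map $\mu:\bZ^N\to\bigoplus_h\bZ^{n_h}$ is surjective, because the blocks (d) contain every $A_{h,i}^{-1}$.

\begin{Definition}\label{mirror}
The \emph{mirror} $\fX^!$ is the following toric model.
\begin{itemize}
\item $\Lambda$ consists of the $m\in\bZ^N$ such that $\mu_{v^+}(m)-\mu_{v^-}(m)=(\lambda_v,\dots,\lambda_v)$ for some $\lambda\in\bZ^{\sQ_0}$, and $L$ is the sublattice where $\lambda=0$. Thus $\Lambda/L=\bZ^{\sQ_0}$.
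\item The obstruction bundle is given by $\gamma_{v,i}=\mu_{v^+,i}-\mu_{v^+,i+1}$, for $1\le i<n_v$.
\item The level structure is given by $\kappa_{st}=\alpha_s\cdot\beta_t$ for $s<t$, by $\kappa_{tt}=\alpha_t\cdot\beta_t+\frac{1-\epsilon_t}2$, and by the $r_t$ of (\ref{word}).
\end{itemize}
The \emph{mirror map} is $a^!=z$ and $q^!=q^{-1}$, with $z_t^!$ the parameter $a_c$ or $u_{h,j}$ that occurs in $M_t$.
\end{Definition}

Let $\Bbbk=\Bbbk_0(u)$. From now on we form $\cQ(\fX)$ and $\cB(\fX)$ over $\Bbbk$. The shifts of $u$ act on $\cQ(\fX)$ only through the scalars, since $\Psi$ does not depend on $u$.

\begin{Theorem}\label{main}
Let $\fX$ be a quiver model and $\fX^!$ its mirror.
\begin{enumerate}[1)]
\item For every $\lambda\in\bZ^{\sQ_0}$ we have $I(\fX;\lambda)=I(\fX^!;\lambda)$, as formal power series in $a$ and $u$.
\item Let $\sF$ be any subtorus for which $\cB(\fX)$ is finite-dimensional. There is an isomorphism of $\Bbbk[[\hbar]]$-modules $\Theta:\cQ(\fX)\to\cQ(\fX^!)$ with $\Theta(1)=1$ that commutes with the shift operators in $a$, $z$ and $u$. In particular the two models have the same $q$-difference equations. Modulo $\hbar$, the map $\Theta$ is an isomorphism of algebras $\cB(\fX)\to\cB(\fX^!)$.
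\item In the situation of 2) we have $\Theta(H)=\pm H^!$, with a constant sign. If $\cB(\fX)$ is reduced, then for all $g\ge0$ and all $\fn$,
$$Z_g(\fX;\fn)=(\pm1)^{g-1}Z_g(\fX^!;\fn).$$
\end{enumerate}
\end{Theorem}

We look at two special cases first. We then prove 1), the statement about Bethe algebras, 3), and finally the rest of 2).

\subsection{Special cases: toric stacks and $Gr(2,\ell)$}\label{special}

Suppose that all $n_v=1$ and that all arrows are even and untwisted. Every toric stack arises in this way, from loops at $\infty$ with suitable characters $\delta_c$. Each arrow gives one factor. If we keep only the blocks (c), then $\kappa=0$ and $L$ is the lattice of relations among the weights of $G$. So $\fX^!$ is the Gale dual stack with effective level, as in \cite{RWZ}.

For $Gr(2,\ell)$, the $j$-th arrow gives the block $E(a_jA_1)E(-a_jA_2B_1/B_2)E(a_jA_2)$. By the $q$-binomial theorem, it sends $A^\mu$ to
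$$\sum_\nu a_j^{|\nu|-|\mu|}\frac{(q)_{\mu_1-\mu_2}}{(q)_{\nu_1-\mu_1}(q)_{\mu_1-\nu_2}(q)_{\nu_2-\mu_2}}\,A^\nu .$$
The $I$-function is the coefficient of $A^{(\lambda,\lambda)}$ after $\ell$ such steps starting from $1$. This is a sum over Gelfand--Tsetlin patterns, as in \cite{GLO}.

This example shows why the auxiliary blocks are needed. If we kept only the blocks (c), the $I$-function would still be correct. But $\mu_{v^-}$ would vanish, so $1-y^\gamma$ would vanish identically and the Bethe algebra would be zero, whereas the Grassmannian has $\binom\ell2$ vacua.

\subsection{The $I$-functions}

Take independent variables $x_{h,i}$ for all half-vertices, and put
$$\tP=\prod_{c:v\to v'}\prod_{i,j}E\big(q^{r_c}a_c\delta_c(x_+)\,x_{v^+,i}\,x_{v'^-,j}\big)^{\epsilon_c}\cdot\prod_h\prod_{i,j}\frac{E(u_{h,j}x_{h,i})}{E(u_{\bar h,j}/x_{h,i})}.$$
We call the arguments of $E$, taken at $q=1$, the weights of $\tP$. On the locus $x_{v^-}=1/x_{v^+}$ the auxiliary factors cancel, and $\tP$ restricts to $\Phi$.

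\begin{proof}[Proof of Theorem \ref{main} 1)]
The blocks (a) send $1$ to $\prod_{h,i}E(u_{h,1}x_{h,i})$. By Lemma \ref{cauchy} and (\ref{toda*}), each of the other blocks is the image under $\pi$ of the corresponding factor of $\tP$. So $\bE\cdot1=\tP$ by (W1). On the other hand,
$$(A^\alpha B^\beta)^m\cdot A^\mu=q^{m\beta\cdot\mu+\binom m2\alpha\cdot\beta}A^{\mu+m\alpha},$$
and so (\ref{euler}) gives $\bE\cdot1=\sum_{m\ge0}\Psi_0(m)A^{\mu(m)}$. Therefore
$$\tP=\sum_{m\ge0,\ \mu(m)\text{ dominant}}\Psi_0(m)\prod_hW_{\mu_h(m)}(x_h).$$
Restrict to $x_{v^-}=1/x_{v^+}$, multiply by $\prod_v\Delta(x_v)e_{n_v}(x_v)^{-\lambda_v}$, and apply (W3).
\end{proof}

\subsection{The Bethe algebras}

In this subsection and the next, $q=1$. Let $\bT=\prod_h\bT_{n_h}$. Let $\cC\subset\bT$ be the product over $v$ of the loci (\ref{glue}) with $z=z_v$, and define $\widetilde\cC$ in the same way. For each $t$, the formulas
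$$\phi_t(A,B)=(Ay_t^{-\beta_t},\,By_t^{\alpha_t}),\qquad y_t=(1-M_t)^{\epsilon_t},$$
preserve $M_t$, and so define an automorphism of $\{M_t\ne1\}\subset\bT$. A \emph{trajectory} is a sequence of points $p(t)=(A(t),B(t))$, for $0\le t\le N$, with $B(0)=1$, $M_t(p(t-1))\ne1$ and $p(t)=\phi_t(p(t-1))$. We let $(a,u)$ range over affine space, and write $\cU$ for the variety of all trajectories. It is an open subset of the space with coordinates $A(0),a,u$.

\begin{Lemma}\label{traj}
$\operatorname{Spec}\cB(\fX^!)$ is the scheme of trajectories over $\Bbbk$ with $p(N)\in\cC$.
\end{Lemma}

\begin{proof}
Given $y\in(\bC^*)^N$, put $B(t)=\prod_{s\le t}y_s^{\alpha_s}$. The first set of equations in (\ref{glue}) for $B(N)$ says that $y$ lies in $\Lambda\otimes\bC^*$ over $a^!=z$. By (\ref{summand}) we have $Y_d=\prod Y_t^{d_t}$, where
$$Y_t=Y_t^0\prod_{v,i}\nu_{v,i}^{(\alpha_t)_{v^+,i}},\qquad Y_t^0=\frac{(-y_t)^{\kappa_{tt}}z_t^!}{1-y_t}\prod_{s\ne t}y_s^{\kappa_{st}},$$
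and $\nu$ is evaluated at $B(N)$. Now $L$ is the kernel of the surjection $\mu_+-\mu_-$. So the Bethe equations hold if and only if there is a $\xi$, necessarily unique, with $Y_t\,\xi^{(\alpha_t)_+-(\alpha_t)_-}=1$ for all $t$. Put $A_+(N)=\nu\xi$ and $A_-(N)=\xi^{-1}$. This is the general solution of the second set of equations in (\ref{glue}), and the Bethe equations become $\Xi_t:=Y_t^0A(N)^{\alpha_t}=1$.

Define $A(t-1)=A(t)y_t^{\beta_t}$. By the definition of $\kappa$,
\begin{equation}\label{Xi}
\Xi_t=M_t(p(t-1))\,\frac{(-y_t)^{(1-\epsilon_t)/2}}{1-y_t}.
\end{equation}
So $\Xi_t=1$ says exactly that $y_t=(1-M_t(p(t-1)))^{\epsilon_t}$. The condition $y_t\ne1$ is automatic, since $M_t$ is invertible over $\Bbbk$.
\end{proof}

Let $\cP$ be the variety of tuples $((P_h)_h,a,u)$ at which no weight of $\tP$ equals $1$. Put $\widetilde Y_{h,i}=\tP^{-1}T_{h,i}\tP$.

\begin{Lemma}\label{flow}
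Along a trajectory, the polynomials $P_h$ are constant after the blocks (a). They define an open embedding $\cU\to\cP$. At the endpoint $p(N)$ we have
\begin{equation}\label{end}
\eta_{h,i}=\theta_{h,i}\,\widetilde Y_{h,i}.
\end{equation}
For a block with exponent $\epsilon$ and weights $\chi$ we have
\begin{equation}\label{flux}
\prod_{t\in\mathrm{block}}y_t=\prod_\chi(1-\chi)^\epsilon .
\end{equation}
\end{Lemma}

\begin{proof}
Let $O=A^\alpha B^\beta$. Then $OM_t=q^kM_tO$ with $k=\beta\cdot\alpha_t-\alpha\cdot\beta_t$, and so
\begin{equation}\label{conj}
E(M_t)^{-\epsilon_t}\,O\,E(M_t)^{\epsilon_t}=(M_t)_k^{\epsilon_t}\,O .
\end{equation}
At $q=1$ this is $\phi_t^*O$. Hence conjugation by a block tends to the pullback by the composition of its maps $\phi_t$.

A block of type (b), (c) or (d) is also equal to $\exp\pi(\log\Phi')$, where $\Phi'$ is its factor in $\tP$. As $q\to1$, the series $(q-1)\log\Phi'$ tends to $\mathcal W=-\epsilon\sum_\chi\operatorname{Li}_2(\chi)$. So, as a formal series in the parameters, the conjugation also tends to $\exp\{\,\cdot\,,\mathcal W\}$. By Lemma \ref{classical} 2), this fixes $x$ and multiplies $\eta_{h,i}$ by
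$$\exp(\partial\mathcal W/\partial\log x_{h,i})=(T_{h,i}\Phi'/\Phi')|_{q=1}.$$
Apply the same two computations to the operator that multiplies the parameter of the block by $q$. This gives (\ref{flux}). All these are identities between rational functions, so they hold wherever the maps of the block are defined. In particular, (\ref{flux}) shows that no weight of the block equals $1$ there.

For the blocks (a), Lemma \ref{classical} 3) gives (\ref{flux}) and the initial value $\eta_{h,i}=\theta_{h,i}(1-u_{h,1}x_{h,i})$. This proves (\ref{end}). It also shows that $A(0)\mapsto(P_h)$ is an open embedding, with inverse
\begin{equation}\label{start}
A_1\cdots A_r=\sum_{k\ge0}(-u_{h,1})^ke_{r+k}(x_h).\qedhere
\end{equation}
\end{proof}

The next lemma is the reason for the auxiliary parameters. It ensures that no vacuum is lost.

\begin{Lemma}\label{generic}
Fix $(P_h)$ and $a$, over an algebraically closed extension of $\bC$, such that no weight of an arrow equals $1$. Then for generic $u$ the point $((P_h),a,u)$ lies in $\cU$, and its endpoint satisfies $B_{h,i}\ne B_{h,i+1}$.
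\end{Lemma}

\begin{proof}
Each condition is open in $u$, so we may treat the blocks one at a time. The right side of (\ref{start}) is a nonzero polynomial in $u_{h,1}$, because $e_{n_h}\ne0$. So is $P_h(u_{h,1})$. This handles the blocks (a). The maps of the blocks (b) are defined when their parameters vanish, and hence for generic parameters.

After these blocks, $\eta_{h,i}=\theta_{h,i}\prod_{j=1}^{n_h}(1-u_{h,j}x_{h,i})$. The powers $x,\dots,x^{n_h}$ form a basis modulo $\prod_i(x-x_{h,i})$. So as $u_h$ varies, this point fills a dense subset of the fibre of $\cZ_{n_h}$ over $P_h$, and that fibre is irreducible. Each later block multiplies $\eta_h$ by a unit that does not depend on $u_h$. The blocks (c) do not involve $u$. A block (d) at $h$ acts only at $h$ and involves only $u_{\bar h}$, which we may fix while $u_h$ varies. It therefore suffices to find, for each remaining block, one point of $\bT$ over $(P_h)$ at which all its maps are defined.

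Each $M_t$ is a polynomial in the ratios $\sigma$, so the maps $\phi_t$ extend to $\{M_t\ne1\}\subset\prod_h\overline\bT_{n_h}$. Consider the point $A=x$, $\sigma=0$. There $M_t=0$ if $\beta_t\ne0$, while $M_t$ is a weight of the block if $\beta_t=0$. So every $\phi_t$ of the block is defined at this point and fixes it. Hence the maps of the block are defined on a neighbourhood of this point, and by Lemma \ref{classical} 4) the neighbourhood contains points with all $\sigma_{h,i}\ne0$ over $(P_h)$. The same argument applies to the conditions $\sigma_{h,i}\ne1$ at the endpoint.
\end{proof}

\begin{Proposition}\label{algebras}
If $\cB(\fX)$ is finite-dimensional, then $e_r(x_v)\mapsto e_r(x_{v^+})$ defines an isomorphism $\cB(\fX)\to\cB(\fX^!)$.
\end{Proposition}

\begin{proof}
Formula (\ref{end}) defines a map from all of $\cP$ to $\prod_h\cZ_{n_h}$. The preimage of $\widetilde\cC$ is given by
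$$x_{v^-}=1/x_{v^+},\qquad \theta_{v^+,i}\,\widetilde Y_{v^+,i}=z_v\widetilde Y_{v^-,i}.$$
On the first locus $\widetilde Y_{v^+,i}/\widetilde Y_{v^-,i}=T_{v,i}\Phi/\Phi$ at $q=1$, so these are the equations (\ref{bethe}). By Lemmas \ref{gluing}, \ref{traj} and \ref{flow}, $\operatorname{Spec}\cB(\fX^!)$ is an open subscheme of $\operatorname{Spec}\cB(\fX)$. The points of the latter are algebraic over $\Bbbk_0$, and $u$ is generic over $\Bbbk_0$. So by Lemma \ref{generic} the open subscheme contains all of them.
\end{proof}

\subsection{The handle elements}

\begin{proof}[Proof of Theorem \ref{main} 3)]
Let $\Gamma$ be the list of functions $B_{v^+,i}/(z_vB_{v^-,i})$ and $A_{v^+,i}A_{v^-,i}/\nu_{v,i}$, so that $\cC=\{\Gamma=1\}$. The determinant in (\ref{handle!}) is that of a bilinear form restricted to the kernel of the surjection $\mu_+-\mu_-$. Up to sign it equals the bordered determinant, and hence the logarithmic Jacobian of $(\Xi,\Gamma)$ with respect to $(y,A(N))$.

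Passing to the variables $(y,A(0))$ is a unipotent change. By (\ref{Xi}), the matrix $\partial\log\Xi_t/\partial\log y_s$ is then triangular, with diagonal entries $y_t^{(1+\epsilon_t)/2}/(1-y_t)$. Eliminating $y$, we get
$$H^!=\pm\prod_ty_t^{\alpha_t\cdot\beta_t+1-2r_t}\cdot\prod_\gamma(1-y^\gamma)^{-1}\cdot\mathcal J,\qquad \mathcal J=\det\frac{\partial\log\Gamma(p(N))}{\partial\log A(0)},$$
where $\mathcal J$ is computed on $\cU$. By (\ref{rho}), $\prod y_t^{\alpha_t\cdot\beta_t}=A(N)^\rho A(0)^{-\rho}$. By (\ref{glue}), $A(N)^\rho=\prod\nu_{v,i}^{n_v-i}=\prod_\gamma(1-y^\gamma)$. By (\ref{flux}), $\prod y_t^{1-2r_t}=\prod_cR_c^{\epsilon_c(1-2r_c)}$, since the auxiliary blocks cancel when $x_{v^-}=1/x_{v^+}$. Therefore
\begin{equation}\label{HJ}
H^!=\pm\prod_cR_c^{\epsilon_c(1-2r_c)}\cdot A(0)^{-\rho}\mathcal J .
\end{equation}

We now rewrite the numerator and the denominator of $\mathcal J$. By Lemma \ref{classical} 3), at each half-vertex
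$$\bigwedge_id\log A_i(0)=\pm\frac{de_1\wedge\dots\wedge de_n}{A(0)^\rho\,e_n}.$$
For the numerator, fix a vertex and define functions $\tilde b^{(k)}$ near $\cC$ by
$$\frac{\eta_i^+}{z\,\theta_i(x^+)\,S^-(x_i^+)}-1=\sum_{k=0}^{n-1}\tilde b^{(k)}(x_i^+)^{-k}.$$
The locus $\cC$ is a graph, and by Lemma \ref{classical} 2) the coordinates $(A,B)$ and $(x,\eta)$ give the same logarithmic volume form. So along $\cC$,
\begin{align*}
\bigwedge d\log\Gamma&=\pm\bigwedge_id\log(x_i^+x_i^-)\wedge\bigwedge_id\log\frac{\eta_i^+}{z\,\theta_i(x^+)\,\eta_i^-}\\
&=\pm\,e_n(x^+)\bigwedge_rd\big(e_r(x^-)-e_r(1/x^+)\big)\wedge\bigwedge_kd\tilde b^{(k)} .
\end{align*}
In the second step, the Vandermonde determinant of $x^-$ occurs once in the denominator and once in the numerator. The middle expression requires distinct roots, but the outer two are regular along the irreducible variety $\cC$, so they agree everywhere on it.

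On $\cU\cap\{x_{v^-}=1/x_{v^+}\}$, the functions $\tilde b_v^{(k)}$ pull back to $b_v^{(k)}$. Since $e_n(x^+)e_n(x^-)=1$ there, we obtain
$$A(0)^{-\rho}\mathcal J=\pm\prod_ve_{n_v}(x_v)\cdot\det\big(\partial b_v^{(k)}/\partial e_r(x_{v'})\big).$$
Together with (\ref{HJ}), this gives $H^!=\pm H$.

The elements $\Pi^\fn$ also correspond. For cocharacters of $\sF$ this is (\ref{flux}). For the shift of $z_v$, choose $d\in\Lambda$ with $\mu(d)$ equal to $(1,\dots,1)$ at $v^+$ and to zero elsewhere. The equations $\Xi_t=1$ then give $Y_d=A(N)^{-\mu(d)}=e_{n_v}(x_v)^{-1}$. So the twisted indices agree.
\end{proof}

\subsection{The $q$-difference modules}

We return to $q=e^\hbar$ and use two standard facts.

First, suppose that commuting $\bC[[\hbar]]$-linear operators on $R[[\hbar]]$ reduce modulo $\hbar$ to multiplication by the equations of a complete intersection in a regular ring $R$. Then their Koszul complex has no higher homology, and their common cokernel is topologically free. By Proposition \ref{algebras}, this applies to $\cQ(\fX^!)$.

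Second, enlarge $\cA$ by treating the parameters $a,u$ as further variables $A$, not inverted, and their $q$-shifts as further variables $B$. Enlarge $\bT$ and the maps $\phi_t$ accordingly. For a principal open subset $\Omega\subset\bT$, the normally ordered product
$$f*g=\sum_k\frac{\hbar^{|k|}}{k!}\,(B\partial_B)^kf\cdot(A\partial_A)^kg$$
makes $\bC[\Omega][[\hbar]]$ into an algebra $\cA(\Omega)$. Modulo each power of $\hbar$ it is an Ore localization of $\cA$. So it acts on every topologically free $\cA$-module whose reduction modulo $\hbar$ is a $\bC[\Omega]$-module, and intertwining relations extend from $\cA$ to $\cA(\Omega)$.

Let $\Omega$ be the set on which $\phi=\phi_N\circ\dots\circ\phi_1$ is defined step by step and $P_h(u_{h,1})\ne0$ at the endpoint. By (\ref{flux}), $\Omega\cap\{B=1\}=\cU$. By (\ref{conj}), the map $O\mapsto\bE\,O\,\bE^{-1}$ is an isomorphism $\cA(\Omega)\to\cA(\phi\Omega)$. No weight of $\tP$ equals $1$ on $\phi\Omega$, so $\pi$ extends to a homomorphism $\bC[\cP][[\hbar]]\to\cA(\phi\Omega)$. All the denominators here equal $1$ at $a=u=0$, so elements of these algebras can be expanded in powers of the parameters.

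Next we introduce a module of insertions into the sum $\sum_m\Psi_0(m)A^{\mu(m)}$. For $d\in\bZ^N$, let $T_d^0$ be defined like $T_d$, with $\Psi_0$ in place of $\Psi^!$. Let $\cM$ be the common cokernel of the operators $A^{\mu(d)}T_d^0-1$ on
$$\bC[A^{\pm1},a^{\pm1},u^{\pm1}][y_t^{\pm1},(1-y_t)^{-1}]_{1\le t\le N}[[\hbar]].$$
The algebra $\cA$ acts on $\cM$. Each $A_i$ acts by multiplication, $B_i$ acts by $f\mapsto y^{\mu_i}f|_{A_i\to qA_i}$, and the shift of a parameter acts by $f\mapsto y^\fn f(q^\fn z^!)$. Modulo $\hbar$ the relations are $\Xi_t=1$, with $A=A(N)$. So $\cM$ is topologically free, and $\cM/\hbar$ is the ring of functions on the trajectories with nonzero parameters. In particular $\cA(\phi\Omega)$ acts on $\cM$. Let $\mathbf 1\in\cM$ be the class of $1$.

\begin{Lemma}\label{transfer}
If the expansion of $O\in\cA(\phi\Omega)$ kills the series $\tP=\bE\cdot1$, then $O\mathbf 1=0$.
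\end{Lemma}

\begin{proof}
Let $\cM_t$ be defined like $\cM$ from the first $t$ factors of $\bE$. The substitution $A\mapsto Ay_t^{\beta_t}$ respects the relations of $\cM_{t-1}$, so it defines a map $\iota:\cM_{t-1}\to\cM_t$. Let $O$ be a monomial with $OM_t=q^kM_tO$. On representatives we have $O\,\iota f=y_t^k\,\iota(Of)$. The $t$-th relation of $\cM_t$, applied to $(1-y_t)y_t^j\,\iota f$, gives
$$[y_t^{j+1}\iota f]=(1-q^jM_t)^{\epsilon_t}\,[y_t^j\,\iota f]\qquad(j\in\bZ).$$
Hence $O\circ\iota=(M_t)_k^{\epsilon_t}\circ\iota\circ O$. By (\ref{conj}), $\iota$ intertwines $O$ with $E(M_t)^{\epsilon_t}OE(M_t)^{-\epsilon_t}$. Composing these maps, we see that $\mathbf 1$ is killed by every $\bE(B_i-1)\bE^{-1}$.

Now suppose that $O\tP=0$, and put $O'=\bE^{-1}O\,\bE\in\cA(\Omega)$. The series $O'\cdot1$ is zero, and it is the expansion of the restriction of $O'$ to $\{B=1\}$. So this restriction vanishes, and $O'$ lies in the left ideal generated by the $B_i-1$. Therefore $O\mathbf 1=0$.
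\end{proof}

Define $\res:\cM\to\cQ(\fX^!)$ as follows. Given $A^\alpha f(y)$, choose $d$ with $\mu(d)=\alpha$, and restrict $T^0_{-d}f$ to $y\in\Lambda\otimes\bC^*$ and $a\in\sF$. This is well defined, because $\ker\mu\subset L$ and $T_d=T_d^0$ for $d\in\ker\mu$. Modulo $\hbar$ it is the restriction from $\cU$ to $\operatorname{Spec}\cB(\fX^!)$.

\begin{Lemma}\label{relations}
For each vertex $v$,
$$\res\circ B_{v^+,i}=z_v\res\circ B_{v^-,i},\qquad \res\circ\,\pi(e_r(x_{v^+}))=\res\circ\,\pi(e_r(1/x_{v^-})).$$
\end{Lemma}

\begin{proof}
Every element of $\cM$ has a representative $f(y)$ that does not involve $A$. On it $B_i$ acts as multiplication by $y^{\mu_i}$, which gives the first identity.

For $J\subset\{1,\dots,n_v\}$, choose $d\in L$ with $A^{\mu(d)}=A_+^JA_-^J$. In $\cQ(\fX^!)$ we have $\res(A_+^JA_-^Jf)=T^0_{-d}f=T_dT^0_{-d}f$, and $T_dT^0_{-d}$ is multiplication by $\prod_\gamma(q)_{\gamma(m+d)}/(q)_{\gamma(m)}$. Thus
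$$\res\circ A_+^JA_-^J\prod_{i\in J,\ i-1\notin J}(1-B^+_{i-1}/B^+_i)=\res\circ\prod_{i\in J,\ i+1\notin J}(1-qB^+_i/B^+_{i+1}).$$
Replace $B^+$ by $B^-$ on the right, using the first identity, and compose both sides with $A_-^{-J}$. Moving $A_-^{-J}$ to the left removes the factors $q$. The two sides become the terms $J$ of (\ref{toda}) and (\ref{toda*}), and summing over $J$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} 2)]
For $f\in\bC[\cP][[\hbar]]$, put $\Theta(f)=\res(\pi(f)\mathbf 1)$. By Lemma \ref{relations}, this depends only on the restriction of $f$ to $x_{v^-}=1/x_{v^+}$ and $a\in\sF$. So $\Theta$ extends to a $\Bbbk[[\hbar]]$-linear map on $\cO'[[\hbar]]$, where $\cO'$ is obtained from $\cO\otimes\Bbbk$ by inverting the products $\prod_i(1-u_{v^\pm,j}x_{v,i}^{\pm1})$.

We first show that $\Theta\circ\nabla_v=0$. By (W1), (W2) and Lemma \ref{transfer},
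$$B_{h,n_h}\pi(f)\mathbf 1=\pi\big(\tP^{-1}D_h(f\tP)\big)\mathbf 1 .$$
By Lemma \ref{relations}, $\Theta$ therefore kills the restriction of $\tP^{-1}(D_{v^+}-z_vD_{v^-})(f\tP)$. Let $g_i$ be the restriction of $\tP^{-1}T_{v^-,i}(f\tP)$. Then $T_{v,i}(g_i\Phi)$ is the restriction of $T_{v^+,i}(f\tP)$. Comparing with (\ref{nabla}), we see that the element just killed is $\nabla_vg$. Now take $f=f_0\cdot\big(p_k(x_{v^-})-p_k(1/x_{v^+})\big)$ with $1\le k\le n_v$. Then
$$g_i=(q^k-1)\big(f_0\,x_{v,i}^{-k}\,\widetilde Y_{v^-,i}+O(\hbar)\big).$$
Since $\cQ(\fX^!)$ has no $\hbar$-torsion, we may divide by $q^k-1$. The factor $\widetilde Y_{v^-,1}$ is a unit, and the $x_{v,1}^{-k}$ form a basis of $\cO'[x_{v,1}]$ over $\cO'$. So the resulting elements span $\cO'[x_{v,1}][[\hbar]]$ topologically over $\Bbbk[[\hbar]]$, and $\Theta\circ\nabla_v=0$.

We thus obtain a map $\Theta:\cQ(\fX)\to\cQ(\fX^!)$ with $\Theta(1)=1$. Modulo $\hbar$ it is the isomorphism of Proposition \ref{algebras}. Both modules are complete and separated, and the target has no $\hbar$-torsion. Hence $\Theta$ is an isomorphism.

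It remains to check the shift operators. Let $T_\fn$ shift $a$ and $u$ while preserving $\sF$. Lemma \ref{transfer} gives $T_\fn\pi(f)\mathbf 1=\pi(\tP^{-1}T_\fn(f\tP))\mathbf 1$, and $\res$ commutes with $T_\fn$. Since $\tP$ restricts to $\Phi$, the map $\Theta$ commutes with this shift.

For $z_v$, choose $d\in\Lambda$ with $\mu(d)$ equal to $(1,\dots,1)$ at $v^+$ and to zero elsewhere. All $\gamma(d)$ vanish, so $T_d=T_d^0$, and therefore $T_d\circ\res=\res\circ\,\pi(e_{n_v}(x_{v^+}))^{-1}$. On scalars, $T_d$ replaces $z_v$ by $qz_v$. This is exactly how the shift of $z_v$ acts on $\cQ(\fX)$.
\end{proof}

\begin{Remark}
The mirror depends on the order of the blocks, and we do not claim that it is minimal or planar. We also make no claim about partition functions that require analytic continuation, such as that of $S^3$. The restriction to bifundamental matter comes from Lemma \ref{cauchy}: two flags have finitely many relative positions, while three flags in general do not. We do not know whether tensors with three or more indices admit toric mirrors in the sense of Theorem \ref{main}.
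\end{Remark}

\end{document}
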